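\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\size}{\mathrm{size}}

\title{Rational exponents for the discriminating complexity of limit groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a rational number $\alpha$ is the growth exponent of the discriminating complexity of a limit group if and only if $\alpha=0$ or $\alpha\geq 1$, and that every such $\alpha\geq 1$ is attained by a hyperbolic graph of free groups with cyclic edge groups. We also prove the sharp upper bound $R^n$ for subgroups of an $n$-fold extension of centralizers of a free group.
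\end{abstract}

\tableofcontents

\section{Preliminaries}

A finitely generated group is a \emph{limit group} if any finite set of its non-trivial elements survives under some homomorphism to a free group. Its \emph{discriminating complexity}, introduced by Solie \cite{Solie}, measures how long the images of the generators must be if all non-trivial elements of length at most $R$ are to survive. Polynomial upper bounds follow from effective forms of Baumslag's big powers argument \cite{Baumslag}. Such bounds were obtained by Macdonald \cite{Macdonald} and Solie \cite{Solie}, and by Louder and Magee \cite{LouderMagee}, who used them to construct strongly convergent unitary representations. As far as we know, the only superlinear lower bounds so far come from abelian subgroups: Solie showed that $\Z^{n+1}$ has complexity $R^n$. This leaves open which growth rates occur, whether a hyperbolic limit group can have superlinear complexity, and whether the exponent must be an integer.

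We determine exactly which rational exponents occur. The answer recalls the isoperimetric spectrum \cite{BradyBridson}: there is one gap, here the interval $(0,1)$, and the exponents are dense above it. The main step is to encode a system of equations in a graph of free groups using Ivanov's test words. Doubles of free groups along these words were studied by Heil \cite{Heil} and by Louder and Touikan \cite{LouderTouikan}, and our groups extend that construction to graphs with cycles. We do not decide whether every limit group has an exponent, or whether an exponent can be irrational.

\subsection{Discriminating complexity}

Fix a free group $F$ of rank two. Every finitely generated group comes with a finite generating set (a basis, for the free groups we construct), and $|g|$ denotes word length. We write $[g,h]=ghg^{-1}h^{-1}$.

\begin{definition}
Let $\varphi$ be a homomorphism from $G$ to a free group. Its \emph{size} is the maximum of $|\varphi(x)|$ over the generators $x$ of $G$. It is \emph{$R$-faithful} if $\varphi(g)\neq 1$ whenever $g\neq 1$ and $|g|\leq R$. The \emph{discriminating complexity} $C_G(R)$ of a limit group $G$ is the least size of an $R$-faithful homomorphism $G\to F$.
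\end{definition}

Write $f\preceq g$ if there is a constant $K$ with $f(R)\leq Kg(KR)+K$ for all $R\geq 1$, and $f\simeq g$ if $f\preceq g\preceq f$. Up to $\simeq$, the function $C_G$ does not depend on the generating set. It is also unchanged if $F$ is replaced by another non-abelian free group of finite rank, since each of the two embeds in the other. If $H\leq G$ is finitely generated then $C_H\preceq C_G$. We say that $G$ has \emph{exponent} $\alpha$ if $C_G(R)\simeq R^{\alpha}$. Free groups have exponent $0$.

\begin{example}[Solie]\label{Ex:Abelian}
The group $\Z^{n+1}$ has exponent $n$. For an integer $R$, sending its basis to $a,a^{R+1},\ldots,a^{(R+1)^n}$, with $a$ a letter of $F$, gives an $R$-faithful map. Conversely, an $R$-faithful map of size $\ell$ has cyclic image, and it is injective on the box $\{0,\ldots,M\}^{n+1}$, where $M=\lfloor R/(n+1)\rfloor$. Hence $(M+1)^{n+1}\leq 2(n+1)M\ell+1$.
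\end{example}

\subsection{Big powers and test words}

In a free group, commutation is transitive on non-trivial elements, and if $g$ does not commute with $u$ then neither does $gug^{-1}$. A non-trivial commutator is not a proper power \cite{Schutzenberger}, so it generates its own centralizer.

Let $\|u\|$ be the cyclically reduced length of $u$. If $u\neq 1$, then $u$ translates its axis in the Cayley tree by $\|u\|$, and the vertex $1$ lies within $|u|/2$ of this axis. Also $|u^m|\leq |m|\,\|u\|+|u|$.

\begin{lemma}\label{Lem:Axes}
Let $u$ and $v$ be non-commuting elements of a free group.
\begin{enumerate}
\item The axes of $u$ and $v$ overlap in length less than $\|u\|+\|v\|$.
\item For every integer $m$, we have $\|[u^m,v]\|\geq 2(|m|-1)\|u\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose the axes share a segment of length $\|u\|+\|v\|$ starting at a vertex $x$. After inverting $u$ or $v$ if necessary, both translate along it away from $x$. Then $uvx=vux$, so $uv=vu$, a contradiction.

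Similarly, if the axes of $u$ and $u'=vuv^{-1}$ shared a segment of length $\|u\|$, we would get $u'=u^{\pm1}$. So they overlap in length less than $\|u\|$. If the axes of $g$ and $h$ are disjoint or overlap in length at most $\delta<\min(\|g\|,\|h\|)$, then $\|gh\|\geq\|g\|+\|h\|-2\delta$ (see \cite[Chapter 3]{Chiswell}). For $m\neq0$, apply this to $g=u^m$ and $h=(u')^{-m}$.
\end{proof}

The next lemma is a quantitative form of Baumslag's lemma. Other versions appear in \cite{Macdonald,Solie,LouderMagee}. We need one in which the exponents are weighed against cyclic length.

\begin{lemma}[Big powers]\label{Lem:BigPowers}
Let $n\geq1$, and let $g_0,\ldots,g_n,u_1,\ldots,u_n$ be elements of a free group, each of length at most $D$, where $D\geq1$. Suppose that $u_i$ does not commute with $g_iu_{i+1}g_i^{-1}$ for $1\leq i<n$, and that $|m_i|\,\|u_i\|\geq 20D$ for all $i$. Then
\[
g=g_0u_1^{m_1}g_1\cdots u_n^{m_n}g_n\neq 1.
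\]
\end{lemma}
\begin{proof}
Put $h_i=g_0u_1^{m_1}\cdots u_{i-1}^{m_{i-1}}g_{i-1}$ and let $\ell_i$ be the axis of $h_iu_ih_i^{-1}$. The vertices $h_i$ and $h_iu_i^{m_i}$ lie within $D/2$ of $\ell_i$. Let $p_i$ and $q_i$ be their projections to $\ell_i$. Then $d(p_i,q_i)\geq 20D$ and $d(q_i,p_{i+1})\leq 2D$. By Lemma~\ref{Lem:Axes}, the lines $\ell_i$ and $\ell_{i+1}$ overlap in length less than $2D$.

Set $q_0=p_1$ and $J_i=[q_{i-1},q_i]$. The segment $J_i$ has length at least $18D$, and all but at most $2D$ of it lies on $\ell_i$. Hence $J_i\cap J_{i+1}$ has length at most $6D$. Each $J_i$ is therefore longer than the sum of its overlaps with its two neighbours, and deleting these overlaps from $J_1\cdots J_n$ leaves a geodesic. So
\[
d(q_0,q_n)\geq 18Dn-12D(n-1)\geq 18D.
\]
Since $d(1,q_0)$ and $d(g,q_n)$ are at most $3D/2$, we get $|g|\geq 15D$.
\end{proof}

Call a finite sequence of reduced words \emph{triangular} if each word contains a letter that occurs in none of the earlier words.

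\begin{lemma}\label{Lem:Triangular}
A triangular sequence is a free basis of the subgroup that it generates.
\end{lemma}
\begin{proof}
Let $Y$ be the set of letters in the words preceding $g$. Then $F(Y)$ is a proper free factor of $\langle Y,g\rangle$, so this group has rank $|Y|+1$ and $Y\cup\{g\}$ is a basis for it. The claim follows by induction.
\end{proof}

Finally, we use the following theorem of Ivanov \cite{Ivanov}.

\begin{lemma}[Ivanov]\label{Lem:Ivanov}
For each $n\geq2$ there is a non-trivial word $W_n$ in $n$ letters, not a proper power, with the following property. If $X$ and $Y$ are $n$-tuples in a non-abelian free group of finite rank and $W_n(X)=W_n(Y)\neq1$, then $Y=gXg^{-1}$ for a single element $g$.
\end{lemma}

We omit the subscript $n$, which is always clear from the arguments.

\section{Limit groups with rational exponents}

The aim of this section is the following theorem.

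\begin{theorem}\label{Thm:Rational}
For every rational $\alpha\geq1$ there is a hyperbolic limit group $L_\alpha$ of exponent $\alpha$. It is the fundamental group of a finite graph of finitely generated free groups with infinite cyclic edge groups.
\end{theorem}

We first construct a system of equations whose $R$-faithful solutions have optimal size about $R^{\alpha-1}$ (Lemma~\ref{Lem:Grid}). We then turn the system into a group, which multiplies the optimal size by $R$ (Theorem~\ref{Thm:Encoding}).

\subsection{Systems of free groups}

\begin{definition}
A \emph{system} $\Sigma$ is a finite connected graph without loops, with the following data.
\begin{enumerate}
\item Each vertex $v$ carries a free group $V_v$ with a finite basis that includes letters named $a$ and $b$.
\item Each edge $e$, with ends $v$ and $v'$, carries tuples $X_e$ in $V_v$ and $X'_e$ in $V_{v'}$ of equal length. Both begin with $a,b$, and each is a free basis of the subgroup that it generates.
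\item One vertex $P$ is distinguished, as are basis letters $\tau_1,\ldots,\tau_p$ of $V_P$ other than $a,b$, where $p\geq1$. We put $\gamma_i=[\tau_i^2,a]$.
\end{enumerate}
A \emph{solution} is a family $\varphi$ of homomorphisms $\varphi_v:V_v\to F$ such that $\varphi_v(X_e)=\varphi_{v'}(X'_e)$ for every edge. It is $R$-faithful if every $\varphi_v$ is, and its size is the largest size of a $\varphi_v$.

The system has \emph{exponent} $\beta$ if there are constants $K,c>0$ such that
\begin{enumerate}
\item[(a)] for every $R\geq1$ there is an $R$-faithful solution of size at most $KR^\beta$, and
\item[(b)] for all large $R$, every $R$-faithful solution has $\max_i\|\varphi_P(\gamma_i)\|\geq cR^\beta$.
\end{enumerate}
\end{definition}

Letters with the same name in different vertex groups are different elements. Faithfulness is required in each vertex group separately, so a solution may satisfy a short relation as long as no single vertex sees it.

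The system with one vertex group $F(a,b,\tau_1)$ and no edges has exponent $0$.

\begin{lemma}\label{Lem:Grid}
For all positive integers $p$ and $q$ there is a system of exponent $q/p$.
\end{lemma}
\begin{proof}
The solutions will depend on a $p\times q$ array of integers $k_{ij}$. Faithfulness will force the product down each column to be large, and the product along each row will bound a cyclic length from below.

\medskip
\noindent\emph{The system.} Let
\[
T=\{a,b\}\cup\{t_{ij} : 1\leq i\leq p,\ 0\leq j\leq q\},\qquad T_{ij}=T\setminus\{t_{ij}\},
\]
listed in a fixed order beginning with $a,b$. For $1\leq i\leq p$ and $1\leq j\leq q$, the vertices and their bases are
\[
P:\ T,\,r; \qquad Q_{ij}\text{ and }Q'_{ij}:\ T_{ij},\,z_{ij},\,r;\qquad H_j:\ a,\,b,\,y_1,\ldots,y_p,\,w.
\]
We denote a vertex and its group by the same symbol. Write $u_{ij}=[t_{i,j-1}^2,z_{ij}]$ and set $t_{0j}=1$. The edges and their tuples are as follows.
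\[
\begin{array}{llll}
(1) & P\text{ to }Q_{ij}: & (T_{ij},\,r) & (T_{ij},\,r)\\[2pt]
(2) & P\text{ to }Q'_{ij}: & (T_{ij},\,t_{ij}r) & (T_{ij},\,r)\\[2pt]
(3) & Q_{ij}\text{ to }Q'_{ij}: & (T_{ij},\,z_{ij},\,r^{-1}u_{ij}r) & (T_{ij},\,z_{ij},\,r^{-1}u_{ij}r)\\[2pt]
(4) & H_j\text{ to }Q_{ij}: & (a,\,b,\,y_i) & (a,\,b,\,t_{i-1,j}^{-1}u_{ij})\\[2pt]
(5) & H_j\text{ to }P: & (a,\,b,\,w) & (a,\,b,\,t_{pj}\,a\,t_{pj}\,b\,t_{pj})
\end{array}
\]
Every tuple is triangular. The distinguished letters are $\tau_i=t_{iq}$.

\medskip
\noindent\emph{Proof of (b).} Let $\varphi$ be an $R$-faithful solution with $R\geq6$. Denote the values of $t_{ij}$ and $r$ under $\varphi_P$, and those of $z_{ij}$ and $u_{ij}$ under $\varphi_{Q_{ij}}$, by the same symbols. By faithfulness $t_{ij}$, $u_{ij}$ and $\varphi_P(\gamma_i)$ are non-trivial. Edges (1)--(3) give
\[
r^{-1}u_{ij}r=(t_{ij}r)^{-1}u_{ij}(t_{ij}r).
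\]
So $t_{ij}$ commutes with the commutator $u_{ij}$, and $t_{ij}=u_{ij}^{k_{ij}}$ for some integer $k_{ij}\neq0$.

Consider row $i$. For $j<q$ we have $u_{i,j+1}=[u_{ij}^{2k_{ij}},z_{i,j+1}]\neq1$, so Lemma~\ref{Lem:Axes} gives
\[
\|u_{i,j+1}\|\geq 2(2|k_{ij}|-1)\|u_{ij}\|\geq |k_{ij}|\,\|u_{ij}\|.
\]
In the same way $\|\varphi_P(\gamma_i)\|\geq|k_{iq}|\,\|u_{iq}\|$. Hence
\begin{equation}\label{Eqn:Rows}
\|\varphi_P(\gamma_i)\|\geq\prod_{j=1}^q|k_{ij}|.
\end{equation}

Consider column $j$. Define elements of $H_j$ by
\begin{equation}\label{Eqn:x}
x_1=y_1,\qquad x_{i+1}=x_i^{k_{ij}}y_{i+1}\quad(1\leq i<p).
\end{equation}
By edges (4) and induction, $\varphi_{H_j}(x_i)=u_{ij}$. By edge (5), $\varphi_{H_j}$ then kills the non-trivial element
\[
w^{-1}\,x_p^{k_{pj}}\,a\,x_p^{k_{pj}}\,b\,x_p^{k_{pj}}.
\]
Since $|x_{i+1}|\leq2|k_{ij}|\,|x_i|$, this element has length at most $2^{p+2}\prod_i|k_{ij}|$. Hence
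\begin{equation}\label{Eqn:Columns}
\prod_{i=1}^p|k_{ij}|>R/2^{p+2}.
\end{equation}
Multiplying (\ref{Eqn:Rows}) over $i$ and (\ref{Eqn:Columns}) over $j$ gives
\[
\max_i\|\varphi_P(\gamma_i)\|^p\geq\prod_{i,j}|k_{ij}|\geq (R/2^{p+2})^q,
\]
which is (b).

\medskip
\noindent\emph{Proof of (a).} Let $k\geq20$ be the least integer with $k^p\geq20(R+2)$. It suffices to find a solution in the free group on the letters $a,b,r,t_{i0},z_{ij}$, since we can compose with a fixed embedding of this group in $F$. For $j=1,\ldots,q$ in turn, define
\[
u_{ij}=[t_{i,j-1}^2,z_{ij}],\qquad t_{ij}=u_{ij}^k.
\]
These words use only $t_{i0},z_{i1},\ldots,z_{ij}$, and both contain $z_{ij}$. Send each basis letter of $P$, $Q_{ij}$ and $Q'_{ij}$ to the element of the same name, except that the letter $r$ of $Q'_{ij}$ goes to $t_{ij}r$. Define $\varphi_{H_j}$ by edges (4) and (5). This is a solution. Since $|t_{ij}|\leq(6k)^j$, its size is at most $5(6k)^q$, which is $O(R^{q/p})$.

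The maps on $P$, $Q_{ij}$ and $Q'_{ij}$ are injective by Lemma~\ref{Lem:Triangular}. Indeed, the images of a basis form a triangular sequence if we list $a,b$ first, then the remaining letters other than $r$ by increasing second index, and $r$ last.

It remains to treat $H_j$. Let $H=F(a,b,y_1,\ldots,y_p)$ and define $x_i$ by (\ref{Eqn:x}) with all $k_{ij}=k$. Then $a,b,x_1,\ldots,x_p$ is a basis of $H$, and its image $a,b,u_{1j},\ldots,u_{pj}$ is triangular. So $\varphi_{H_j}$ is injective on $H$. Put $x=x_p$. The map $\varphi_{H_j}$ factors through the retraction
\[
\rho:H_j\to H,\qquad \rho(w)=x^k\,a\,x^k\,b\,x^k,
\]
so it is enough to show that $\rho$ is $R$-faithful. The element $x$ is primitive, so its centralizer is $\langle x\rangle$. It is a positive word in the $y_i$, so $\|x\|=|x|\geq k^{p-1}$.

Let $g=g_0w^{\epsilon_1}g_1\cdots w^{\epsilon_n}g_n$ be a non-empty reduced word of length at most $R$, with $g_i\in H$ and $\epsilon_i=\pm1$. We may assume $n\geq1$. Then $\rho(g)$ is a product of powers $x^{\pm k}$ separated by letters $a^{\pm1},b^{\pm1}$ and by the $g_i$. Whenever $g_i=x^m$ with $0<i<n$, we have $|m|\leq R/|x|\leq k$, and we regroup as follows.
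\begin{itemize}
\item If $\epsilon_i=\epsilon_{i+1}$, merge $g_i$ with the two adjacent powers. The result is $x^{\pm2k+m}$, whose exponent has absolute value at least $k$.
\item If $\epsilon_i=-\epsilon_{i+1}$, then $m\neq0$ and the two adjacent powers cancel. This leaves the separator $bx^mb^{-1}$ or $a^{-1}x^ma$.
\end{itemize}
The middle power in each $\rho(w)^{\pm1}$ is untouched, so these changes do not interfere with one another. Now every exponent has absolute value at least $k$. Every separator has length at most $R+2$, and the inner ones lie outside $\langle x\rangle$. With $D=\max(R+2,|x|)$ we have $k\|x\|\geq20D$, so $\rho(g)\neq1$ by Lemma~\ref{Lem:BigPowers}.
\end{proof}

\begin{example}[Exponent $1/2$]
Take $p=2$ and $q=1$, and drop the second index. In a solution, $y_1$ and $y_2$ go to $u_1$ and $u_1^{-k_1}u_2$, while $w$ goes to a word in $a$, $b$ and $u_2^{k_2}$. All of these have length $O(\max(|k_1|,|k_2|))$ when the free letters have bounded images. But to spell $u_2^{k_2}$ in terms of $y_1,y_2$ one must write $(y_1^{k_1}y_2)^{k_2}$, which has length about $|k_1k_2|$. So the best choice is $k_1\approx k_2\approx\sqrt R$.
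\end{example}

\subsection{From a system to a group}

Together with Lemma~\ref{Lem:Grid} and the system of exponent $0$, the next theorem proves Theorem~\ref{Thm:Rational}.

\begin{theorem}\label{Thm:Encoding}
Let $\Sigma$ be a system of exponent $\beta\geq0$. Then there is a finite graph of finitely generated free groups, with infinite cyclic edge groups, whose fundamental group $L$ is a hyperbolic limit group of exponent $1+\beta$.
\end{theorem}

First add to $\Sigma$ a vertex $P^*$ carrying a copy of $V_P$, and an edge from $P$ to $P^*$ whose tuples are the two bases. Solutions are unchanged, apart from the extra map $\varphi_{P^*}=\varphi_P$. We continue to call the system $\Sigma$.

Choose a new letter $c_e$ for each edge $e$ of $\Sigma$, and put
\[
G_v=V_v*F(c_e : e\text{ is incident to }v).
\]
These are the vertex groups. Each oriented edge $e$, with reverse $\bar e$, will have an element $w_e$ in the group at its initial vertex. There are two kinds of edges.
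\begin{enumerate}
\item Each edge $e$ of $\Sigma$ is a \emph{test edge}, with $w_e=W(X_e,c_e)$ and $w_{\bar e}=W(X'_e,c_e)$.
\item There are $p$ further edges $f_1,\ldots,f_p$ from $P$ to $P^*$. Here $w_{f_i}=\gamma_i$, and $w_{\bar f_i}$ is the copy of $\gamma_i$ in $G_{P^*}$.
\end{enumerate}
Let $\Pi$ be generated by the $G_v$ and the oriented edges, subject to $\bar e=e^{-1}$ and $ew_{\bar e}\bar e=w_e$. The group $L\leq\Pi$ consists of the \emph{loops} $g_0e_1g_1\cdots e_ng_n$, where $e_1\cdots e_n$ is a closed path at $P$ and each $g_i$ lies in the group of the vertex reached by $e_1\cdots e_i$. A loop is \emph{reduced} if there is no $i$ with $e_{i+1}=\bar e_i$ and $g_i\in\langle w_{\bar e_i}\rangle$. The vertex groups embed, and a reduced loop with $n\geq1$ is non-trivial \cite[I.5]{Serre}. The next lemma includes the fact, needed here, that each $w_e$ is non-trivial. Fix a finite generating set of $L$.

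\begin{lemma}\label{Lem:Malnormal}
For a test edge $e$, the cyclic reductions of $w_e$ and $w_{\bar e}$ contain $c_e$. If $e,e'$ are any oriented edges starting at $v$ and $g\in G_v$, then $w_e$ commutes with $gw_{e'}g^{-1}$ only if $e=e'$ and $g\in\langle w_e\rangle$.
\end{lemma}
\begin{proof}
Write $W=W(x_1,\ldots,x_n,y)$. If $W$ were conjugate into $F(x_1,\ldots,x_n)$, it would be conjugate to $W(x_1,\ldots,x_n,y^2)$. Lemma~\ref{Lem:Ivanov} would then make $y$ conjugate to $y^2$, which is false. Replacing $x_1$ by $x_1^2$ shows likewise that $W$ is not conjugate into $\langle y\rangle$. So $W$ is conjugate to a cyclically reduced element of syllable length at least two in $F(x_1,\ldots,x_n)*\langle y\rangle$.

Let $e$ be a test edge. As $X_e$ is a free basis of $\langle X_e\rangle$, the element $w_e$ is conjugate in $\langle X_e,c_e\rangle$ to a cyclically reduced element $w'$ of syllable length at least two in $V_v*\langle c_e\rangle$. So its cyclic reduction contains $c_e$, and it contains no other new letter. Any root of $w'$ is a product of its first few syllables, and so lies in $\langle X_e,c_e\rangle$. Since $W$ is not a proper power, neither is $w_e$. The same applies to $w_{\bar e}$.

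The commutator $\gamma_i$ is not a proper power either. It is cyclically reduced and uses exactly the letters $\tau_i$ and $a$. Thus distinct edges at $v$ have elements whose cyclic reductions use different sets of letters, so these elements are not conjugate, even up to inversion. Two commuting non-trivial elements of a free group that are not proper powers are equal or inverse. Hence $e=e'$, and then $g$ commutes with $w_e$.
\end{proof}

\begin{lemma}\label{Lem:ShortLoops}
There is a constant $K$ such that every $g\in L$ is represented by a reduced loop $g_0e_1\cdots e_ng_n$ with $n+\sum|g_i|\leq K|g|$.
\end{lemma}
\begin{proof}
Give each basis letter of each $V_v$ weight $1$. For each test edge $e$, choose positive real weights for the two letters named $c_e$ so that the cyclic reductions of $w_e$ and $w_{\bar e}$ have equal weight. This is possible by Lemma~\ref{Lem:Malnormal}, and it affects no other edge. For the edges $f_i$ the two weights are already equal.

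There is now a constant $K_0\geq 1$ such that, for all $e$ and $m$, the weights of the reduced words for $w_e^m$ and $w_{\bar e}^m$ differ by at most $K_0$. Give each edge weight $K_0$. Then replacing $ew_{\bar e}^m\bar e$ by $w_e^m$, and freely reducing within a vertex group, do not increase the total weight of a loop. The element $g$ is represented by a loop of weight $O(|g|)$, and these moves turn it into a reduced loop.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Encoding}]
By Lemma~\ref{Lem:Malnormal}, no non-trivial element of $L$ fixes two adjacent edges of the Bass--Serre tree. The fundamental group of an acylindrical finite graph of hyperbolic groups with quasiconvex edge groups is hyperbolic \cite{BestvinaFeighn,Kapovich}. So $L$ is hyperbolic.

\medskip
\noindent\emph{Upper bound.} Let $R\geq1$. By Lemma~\ref{Lem:ShortLoops} there is a constant $K_1$, independent of $R$, with the following property. Each $w_e$ has length at most $K_1R$, and each $g\in L$ with $|g|\leq R$ has a reduced loop in which the elements
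\begin{equation}\label{Eqn:Short}
g_i\quad(0\leq i\leq n),\qquad [w_{\bar e_i},\,g_iw_{e_{i+1}}g_i^{-1}]\quad(1\leq i<n)
\end{equation}
have length at most $K_1R$. The commutators here are non-trivial by Lemma~\ref{Lem:Malnormal}.

Take a $K_1R$-faithful solution $\varphi$ of size $s=O(R^\beta)$. Let $F'$ be the free product of $F$ with the free group on the symbols $c_e$. Extend each $\varphi_v$ to a map $G_v\to F'$ by sending $c_e$ to $c_e$. By the normal form for free products, the extension is still $K_1R$-faithful. Since $\varphi$ is a solution, $w_e$ and $w_{\bar e}$ have the same image $u_e\neq1$ for every edge $e$.

Put $D=K_1Rs$ and $N_e=\lceil20D/\|u_e\|\rceil$. Define $\psi:\Pi\to F'$ to be $\varphi_v$ on each $G_v$, and for one edge $e$ in each pair $\{e,\bar e\}$ set
\[
\psi(e)=u_e^{N_e},\qquad\psi(\bar e)=u_e^{-N_e}.
\]
The relations of $\Pi$ are respected. We have $|\psi(e)|\leq N_e\|u_e\|+|u_e|\leq22D$, so the restriction of $\psi$ to $L$ has size $O(R^{1+\beta})$.

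Let $g\neq1$ have length at most $R$, and take its reduced loop as above. If $n=0$, then $\psi(g)\neq1$ by faithfulness of $\varphi_P$. If $n\geq1$, then
\[
\psi(g)=\psi(g_0)\,u_{e_1}^{\pm N_{e_1}}\,\psi(g_1)\cdots u_{e_n}^{\pm N_{e_n}}\,\psi(g_n),
\]
and the commutators in (\ref{Eqn:Short}) have non-trivial images. So $\psi(g)\neq1$ by Lemma~\ref{Lem:BigPowers}. Thus $L$ is a limit group and $C_L(R)\preceq R^{1+\beta}$.

\medskip
\noindent\emph{Lower bound.} Let $\psi:L\to F$ be $R$-faithful, with $R$ large. Choose a maximal tree in the graph and extend $\psi$ to $\Pi$ by sending the edges of this tree to $1$. The restriction $\psi_v$ of $\psi$ to $G_v$ is $(R/K_2)$-faithful, for a constant $K_2$.

If $e$ is a test edge from $v$ to $v'$, then
\[
W\bigl(\psi_v(X_e),\psi_v(c_e)\bigr)=\psi(e)\,W\bigl(\psi_{v'}(X'_e),\psi_{v'}(c_e)\bigr)\,\psi(e)^{-1}\neq1.
\]
By Lemma~\ref{Lem:Ivanov}, the tuples $\psi_v(X_e)$ and $\psi_{v'}(X'_e)$ are conjugate. Both tuples begin with the images of $a,b$, and the test edges connect all the vertices. So there are elements $h_v\in F$, with $h_P=1$, such that the maps
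\[
\varphi_v=h_v\psi_v(\,\cdot\,)h_v^{-1}
\]
all send $a$ to the same element $A$ and $b$ to the same element $B$. By faithfulness $A$ and $B$ do not commute. An element conjugating $\varphi_v(X_e)$ to $\varphi_{v'}(X'_e)$ centralizes both $A$ and $B$, so it is trivial. Hence the $\varphi_v$, restricted to the $V_v$, form an $(R/K_2)$-faithful solution of $\Sigma$. In particular $\varphi_{P^*}$ and $\varphi_P$ agree on corresponding letters of $V_{P^*}$ and $V_P$.

By (b) there is an $i$ such that the element $U=\varphi_P(\gamma_i)$ satisfies
\[
\|U\|\geq c\,(R/K_2)^\beta.
\]
The relation for the edge $f_i$ says that $\psi(f_i)h_{P^*}^{-1}$ commutes with $U$. As $U$ is a non-trivial commutator, $\psi(f_i)h_{P^*}^{-1}=U^m$ for some integer $m$. Let $a$ and $a^*$ denote the letters named $a$ in $G_P$ and $G_{P^*}$, and let $\lambda=f_i\,a^*\bar f_i\in L$. Then
\[
\psi(\lambda)=U^mAU^{-m}.
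\]

So $\psi$ kills $\lambda\gamma_i^ma^{-1}\gamma_i^{-m}$. This is a reduced loop with two edges, hence non-trivial. Its length is at most $K_3(|m|+1)$ for a constant $K_3$, and therefore $|m|>R/K_3-1$.

On the other hand, $\psi(\lambda a^{-1})=[U^m,A]$. By faithfulness $U$ does not commute with $A$, so Lemma~\ref{Lem:Axes} gives
\[
|\lambda a^{-1}|\cdot\size(\psi)\;\geq\;\|[U^m,A]\|\;\geq\;2(R/K_3-2)\,c\,(R/K_2)^\beta.
\]
There are only $p$ possibilities for the element $\lambda a^{-1}$, so its length is bounded. Hence $R^{1+\beta}\preceq C_L(R)$.
\end{proof}

\section{Bounds for arbitrary limit groups}

We now show that the remaining rational numbers do not occur.

\begin{theorem}\label{Thm:Spectrum}
A rational number $\alpha\geq 0$ is the exponent of a limit group if and only if $\alpha=0$ or $\alpha\geq1$. A limit group has exponent $0$ if and only if it is free.
\end{theorem}

Given Theorem~\ref{Thm:Rational}, this follows from the next lemma, which is an application of Dunwoody's tracks \cite{Dunwoody}.

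\begin{lemma}
If $L$ is a limit group that is not free, then $R\preceq C_L(R)$.
\end{lemma}
\begin{proof}
Limit groups are torsion-free and finitely presented \cite{KM,Sela}. By Grushko's theorem, $L$ has a finitely presented free factor $G$ that is freely indecomposable and not cyclic. It suffices to prove the bound for $G$. Choose a finite presentation of $G$ with generating set $S$ and all relators of length three, and let $X$ be its presentation complex.

Let $\varphi:G\to F$ be $R$-faithful of size $\ell$, with $R\geq1$. Map $X$ to the rose with fundamental group $F$, sending each edge $x\in S$ along the reduced word $\varphi(x)$. The boundary of each triangle lifts to a tripod in the Cayley tree, and we map the triangle by collapsing it onto this tripod. The preimage of the midpoints of the petals is a finite graph with at most $|S|\ell$ vertices, all on edges of $X$. Its components are two-sided tracks.

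The lifts of the tracks to the universal cover of $X$ are dual to a tree, on which $G$ acts. The edge stabilizers are the conjugates of the images in $G$ of the fundamental groups of the tracks. This tree maps equivariantly to the Cayley tree of $F$. If all edge stabilizers were trivial, then $G$ would fix a vertex, since it is freely indecomposable and not cyclic. Then $\varphi(G)$ would fix a vertex of the Cayley tree, so $\varphi$ would be trivial, a contradiction.

So some track contains a loop that is essential in $X$, and hence an embedded cycle that is essential in $X$. This cycle consists of at most $|S|\ell$ arcs, each lying in a triangle. Slide each of its vertices to the initial point of the edge of $X$ containing it. Each arc becomes homotopic to a side of its triangle or to a constant path. Thus the cycle represents the conjugacy class of a non-trivial element of length at most $|S|\ell$. The cycle maps to a point of the rose, so $\varphi$ kills this element. Hence $|S|\ell>R$.
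\end{proof}

We turn to upper bounds. An \emph{extension of a centralizer} of $G$ is a group
\[
G'=\langle G,t\mid [t,z]=1\text{ for all }z\in Z\rangle,
\]
where $Z$ is the centralizer of a non-trivial element $u\in G$. Kharlampovich and Myasnikov \cite{KM} proved that every limit group embeds in the last term of a chain $G_0<G_1<\cdots<G_n$ of such extensions, with $G_0$ free of finite rank. The bounds in \cite{Macdonald,Solie,LouderMagee} come from substituting a large power of $u$ for $t$ at each step, and the degrees obtained in \cite{Macdonald,LouderMagee} are exponential in $n$. With Lemma~\ref{Lem:BigPowers}, the same substitution raises the degree by only one.

\begin{theorem}\label{Thm:Upper}
If $L$ is a finitely generated subgroup of $G_n$, then $C_L(R)\preceq R^n$. The degree $n$ cannot be lowered.
\end{theorem}
\begin{proof}
Let $G$ be a limit group, and let $G'$ be as above, generated by $t$ and the generators of $G$. The bound follows by induction once we show that
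\[
C_{G'}(R)\leq22\,(R+|u|)\;C_G(2R+2|u|).
\]
Let $\varphi:G\to F$ be $(2R+2|u|)$-faithful of size $s$. Put $D=(R+|u|)s$ and $N=\lceil20D/\|\varphi(u)\|\rceil$. Extend $\varphi$ to $G'$ by $\varphi(t)=\varphi(u)^N$. The extension has size at most $22D$.

Let $g\in G'$ be non-trivial with $|g|\leq R$, and write
\[
g=g_0t^{m_1}g_1\cdots t^{m_k}g_k,\qquad g_j\in G,\quad m_j\neq0,\quad\textstyle\sum|g_j|\leq R.
\]
If $g_j\in Z$ for some $0<j<k$, move it to the left past $t^{m_j}$ and merge the two powers of $t$, deleting the result if it is trivial. This decreases $k$ and does not increase $\sum|g_j|$. So we may assume that $[g_j,u]\neq1$ for $0<j<k$. These commutators have length at most $2R+2|u|$, so $\varphi(g_j)$ does not commute with $\varphi(u)$. Now $\varphi(g)\neq1$, by faithfulness on $G$ if $k=0$ and by Lemma~\ref{Lem:BigPowers} if $k\geq1$.

Finally, extending the centralizer of the same element $n$ times produces a group containing $\Z^{n+1}$, which has exponent $n$ by Example~\ref{Ex:Abelian}.
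\end{proof}

Comparing Theorems~\ref{Thm:Rational} and~\ref{Thm:Upper} shows that a limit group can split over cyclic subgroups into free pieces and still need an arbitrarily long chain of extensions.

\begin{corollary}
The hyperbolic graph of free groups $L_\alpha$ does not embed in any group obtained from a free group of finite rank by fewer than $\alpha$ extensions of centralizers.
\end{corollary}

\end{document}
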